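\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{fact}{Fact}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\textup{C}}
\newcommand{\N}{\textup{N}}
\newcommand{\GEN}[1]{\left\langle #1\right\rangle}
\newcommand{\cut}{\textsf{cut}}

\title{The exponent of the Fitting layers\\ of finite solvable cut groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"achle asked whether $O_p(G)$ has exponent dividing $p$ when $G$ is a solvable \cut\ group and $p\in\{5,7\}$. We show that the answer is negative for both primes. We also prove that the failure is confined to the Fitting subgroup: in every other Fitting layer of $G$, the Sylow $p$-subgroup has exponent dividing $p$ and nilpotency class at most $4$.
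\end{abstract}

\maketitle

A finite group $G$ is \emph{rational} if each $g\in G$ is conjugate to all the generators of $\GEN{g}$. It is \emph{inverse semi-rational}, or \cut, if each of these generators is conjugate to $g$ or to $g^{-1}$. Equivalently, the field of values of each irreducible character of $G$ is $\Q$ or an imaginary quadratic field (see \cite{Questions,CD}).

Gow proved that only the primes $2$, $3$ and $5$ can divide the order of a solvable rational group \cite{Gow}. Heged\H{u}s showed that the Sylow $5$-subgroup of such a group is normal and elementary abelian \cite{Hegedus}. For solvable \cut\ groups the possible primes are $2$, $3$, $5$ and $7$ \cite{Bachle}, but the theorem of Heged\H{u}s has no literal analogue. Indeed, for $p\in\{5,7\}$ the iterated wreath products of $C_p\rtimes C_{p-1}$ are \cut, and their $p$-length and the exponent of their Sylow $p$-subgroups are unbounded. However, each Fitting layer of these groups has a Sylow $p$-subgroup of exponent dividing $p$. Since quotients of \cut\ groups are \cut, asking whether this always happens amounts to the last of the three questions in \cite{Questions}.

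\begin{question}\label{Q}\cite[Question~3]{Questions}
If $G$ is a solvable \cut\ group and $p\in\{5,7\}$, does the exponent of $O_p(G)$ divide $p$?
\end{question}

The answer is positive for rational groups by \cite{Hegedus}, and we know of no earlier answer in general. In this paper we determine exactly which Fitting layers have the expected property. The first one does not.

\begin{maintheorem}\label{A}
Let $p\in\{5,7\}$ and let $G$ be the normalizer of a Sylow $p$-subgroup of the symmetric group of degree $p^2$. Then $G$ is a supersolvable \cut\ group and $O_p(G)$ has exponent $p^2$.
\end{maintheorem}

Our main result is that all the other layers do.

\begin{maintheorem}\label{B}
Let $G$ be a finite solvable \cut\ group, let $p\in\{5,7\}$ and let $i\ge 2$. Then the Sylow $p$-subgroup of $F_i(G)/F_{i-1}(G)$ has exponent dividing $p$ and nilpotency class at most $4$.
\end{maintheorem}

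In Theorem~\ref{A} the group $O_p(G)$ has class $p$, so both conclusions of Theorem~\ref{B} fail for $i=1$. No supersolvable counterexample has $O_p(G)$ of smaller class (Proposition~\ref{Sharp}). We do not decide whether the exponent of $O_p(G)$ is bounded by some higher power of $p$.

The proof of Theorem~\ref{B} builds on an idea used by Deb\'on, Garc\'ia-Lucas and del R\'io to study Gruenberg-Kegel graphs \cite[Lemma~2.6 and Section~5, Claim~2]{DGR}. One reduces to a semidirect product $M\rtimes H$, writes $M$ as an induced module, and applies the \cut\ condition to vectors spread over a few of the summands. This forces the conjugating elements to stabilize those summands. Eigenvector arguments of this type go back to \cite{Gow,Farias}. We apply the idea to products $wy$, where $y$ is a $p$-element fixing the vector $w$. The summands will be indexed by an affine space, so stabilizing two of them forces stabilizing all those on a line.

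Section~\ref{SNot} fixes the notation. Sections~\ref{STech} and~\ref{SCut} contain auxiliary results, for arbitrary groups and for \cut\ groups respectively. Theorem~\ref{A} is proved in Section~\ref{SA} and Theorem~\ref{B} in Section~\ref{SB}.

\section{Notation}\label{SNot}

Groups are finite and act on the right. We write $F(G)=F_1(G)\le F_2(G)\le\cdots$ for the Fitting series of $G$, with $F_0(G)=1$. The field of values of a character $\chi$ is $\Q(\chi)$, and $\Q_n$ is the $n$-th cyclotomic field.

Throughout, $p\in\{5,7\}$ and $q$ is a prime different from $p$. We put
\[r=2 \text{ if } p=5, \qquad r=3 \text{ if } p=7.\]
The order of $2$ modulo $p$ is then a power of $r$, and it is at least $3$. We let $k=\F_q(\zeta)$, where $\zeta$ has multiplicative order $p$, and $\mu=\GEN{\zeta}$. As $|\Aut(k)|$ divides $p-1$, every $k$-semilinear map of $p$-power order is linear.

Let $M$ be an $\F_qH$-module. For a subspace $B$, its stabilizer is $\N_H(B)$, and $H^B$ is the group induced by $\N_H(B)$ on $B$. For $w\in M$ we write $\GEN{w}=\F_qw$. If $R$ is a $p$-subgroup of $H$, the \emph{constituents} of $M_R$ are the irreducible constituents of its Brauer character.

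We use the following standard facts without comment (see \cite{Huppert}).
\begin{itemize}
\item If a $p'$-element $h$ acts on a $p$-group $D$, then $D=\C_D(h)[D,h]$. Elements of $\C_D(h)$ which are conjugate in $D$ are conjugate in $\C_D(h)$.
\item A $p$-group $D$ of class less than $p$ is regular. Hence its elements of order dividing $p$ form a subgroup. If also $D'$ has exponent dividing $p$, then $x\mapsto x^p$ is a homomorphism $D\to Z(D)$.
\item (P. Hall) If the characteristic abelian subgroups of a non-abelian $p$-group are cyclic, then it is a central product of a cyclic group and an extraspecial group of exponent $p$.
\end{itemize}
Functions on $\F_p$ with values in an $\F_p$-space are identified with polynomials of degree less than $p$. Taking differences lowers the degree by one. So a non-zero translation invariant group of functions $\F_p\to\F_p$ consists of all the polynomials of degree at most $j$, for some $j$.

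\section{Technical results}\label{STech}

\begin{lemma}\label{Lift}
Let an $r$-element $h$ act on a $p$-group $R$, and let $D$ be an $h$-invariant subgroup of index $p$. Let $x\in R\setminus D$ with $x^h\in x^2D$.
\begin{enumerate}
\item There are $x_0\in xD$ and an integer $\kappa\equiv 2 \bmod p$ with $x_0^h=x_0^\kappa$.
\item Suppose that $h$ acts by squaring on no $\GEN{h}$-composition factor of $D$. Then at most one $x_0\in xD$ satisfies $x_0^h=x_0^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\kappa\equiv 2\bmod p$ whose order modulo $|R|$ is a power of $r$. The bijection $y\mapsto y^\kappa$ commutes with $h$. Composing its inverse with $h$ gives a permutation of $r$-power order which preserves $xD$. As $|xD|$ is a power of $p$, it has a fixed point there.

(2) Suppose that $x_0$ and $x_0d$ are solutions, with $1\ne d\in D$. Take an $h$-invariant series of $D$ whose factors are elementary abelian and central in $R$. Let $X/Y$ be the factor with $d\in X\setminus Y$. Then $x_0^2d^h=(x_0d)^2\equiv x_0^2d^2 \bmod Y$. So $h$ acts by squaring on $\GEN{dY}$, a contradiction.
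\end{proof}

\begin{lemma}\label{Field}
If $1\ne\gamma\in\Aut(k)$ acts trivially on $k^\times/\mu$, then either $|k|=8$, or $|k|=16$ and $\gamma^2=1$.
\end{lemma}

\begin{proof}
Let $s$ be the order of the fixed field of $\gamma$, and let $|k|=s^e$. Every $(s-1)$-th power in $k^\times$ lies in $\mu$, so $1+s+\dots+s^{e-1}=p$. Hence $(s,e)$ is $(4,2)$ or $(2,3)$.
\end{proof}

We need the following special case of the regular orbit theorems of Yang.

\begin{theorem}\label{Yang}\cite{Yang1,Yang2}
Let $H$ be a solvable group acting faithfully, irreducibly and primitively on a finite vector space. Suppose that $F(H)$ is a central product of a cyclic group and an extraspecial $p$-group, where $p\in\{5,7\}$. Then $H$ has a regular orbit.
\end{theorem}

\begin{lemma}\label{Extra}
Let $H$ be a solvable group of semilinear maps of a finite $k$-space $W$, with $k^\times\le H$. Let $P\trianglelefteq H$ be extraspecial of exponent $p$ and absolutely irreducible on $W$. Suppose that the abelian normal subgroups of $H$ contained in $P$ are cyclic. Then $H$ has a regular orbit on $W$.
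\end{lemma}

\begin{proof}
As $Z(P)=\mu$ generates $k$, the group $P$ is irreducible over $\F_q$. Suppose that $H$ is imprimitive over $\F_q$. Then it permutes primitively the summands of a decomposition $W=U_1\oplus\dots\oplus U_n$ with $n>1$. Let $N\trianglelefteq H$ be the kernel of the action of $P$ on the summands, so that $P/N$ permutes them regularly. We have $N\ne1$, because a free $\F_qP$-module is not simple. So $Z(N)=\mu$, and $N$ is either $\mu$ or extraspecial. In particular the $U_i$ are $k$-subspaces. Since $W$ is absolutely irreducible, they are pairwise non-isomorphic simple $kN$-modules. But $N$ has only one simple $k$-module with the given faithful central character, a contradiction.

Thus $H$ is primitive and its abelian normal subgroups are cyclic. So Hall's theorem applies to $O_p(H)$. The $p'$-part of $F(H)$ centralizes $P$, and hence consists of scalars. Now apply Theorem~\ref{Yang}.
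\end{proof}

Given a group $H$, let $\sigma$ be the automorphism of $\Q_{|H|}$ which fixes the roots of unity of $p'$-order and raises those of $p$-power order to the power $1+p$. Its order is a power of $p$. A character of a $p$-subgroup is $\sigma$-invariant if and only if its values lie in $\Q_p$.

An irreducible character of a solvable group is \emph{factorable} if it is a product $\alpha\beta$ of a $p$-special character $\alpha$ and a $p'$-special character $\beta$. We recall three properties from \cite{Gaj} and \cite[Section~2]{Isaacs}.
\begin{itemize}
\item[(S1)] The factors $\alpha$ and $\beta$ are determined by their product.
\item[(S2)] The restriction of $\alpha$ to a Sylow $p$-subgroup is irreducible, while $\beta$ has $p'$-degree and is $\sigma$-invariant.
\item[(S3)] Let $K$ be solvable and $N\trianglelefteq K$, with $K/N$ a $p$-group or a $p'$-group. If $\tau\in\Irr(N)$ is factorable and $K$-invariant, then every irreducible character of $K$ over $\tau$ is factorable.
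\end{itemize}
The next proof adapts the construction of the nucleus of a character \cite{Isaacs,Navarro}.

\begin{lemma}\label{Sigma}
Let $P$ be a normal $p$-subgroup of a solvable group $H$, and let $\chi\in\Irr(H)$ be $\sigma$-invariant. Then there is a $p$-subgroup $R\ge P$ such that $\chi_R$ has a $\sigma$-invariant irreducible constituent.
\end{lemma}

\begin{proof}
We use induction on $|H|$. Choose $N\trianglelefteq H$ maximal such that $P\le N$ and $\chi_N$ has a factorable constituent $\tau$. Let $T$ be the stabilizer in $H$ of the $\GEN{\sigma}$-orbit of $\tau$, and let $I$ be the inertia group of $\tau$. Then $I\trianglelefteq T$ and $T/I$ is a $p$-group. As $\chi^\sigma=\chi$, the characters $\tau$ and $\tau^\sigma$ are conjugate in $H$, and hence in $T$. Therefore the unique irreducible character of $T$ which lies over $\tau$ and induces $\chi$ is $\sigma$-invariant. By induction we may assume that $T=H$.

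If $N<I$, then (S3), applied to a chief factor $K/N$ of $H$ inside $I$, contradicts the choice of $N$. So $H/N$ is a $p$-group. By (S1) and (S2), the $p'$-special factor of $\tau$ is $H$-invariant. When the quotient is a $p$-group, the invariance of this factor is enough for the conclusion of (S3) \cite[Proposition~2.7]{Isaacs}. Hence $\chi=\alpha\beta$ is factorable, and $\alpha^\sigma=\alpha$ by (S1).

Let $R$ be a Sylow $p$-subgroup of $H$. The number of linear constituents of $\beta_R$, counted with multiplicity, is prime to $p$. So one of them, say $\nu$, is $\sigma$-invariant. Then $\alpha_R\nu$ is the required constituent.
\end{proof}

\section{Technical results for \cut\ groups}\label{SCut}

The \cut\ property is not inherited by stabilizers of subspaces, so we isolate a consequence which is. A non-zero vector $w$ of an $\F_qH$-module is \emph{admissible} for $H$ if the following hold.
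\begin{itemize}
\item[(A1)] For each $p$-element $y\in\C_H(w)$ there is $h\in\N_H(\GEN{w})$ with $y^h=y^2$.
\item[(A2)] If $q=2$ and $y\in\C_H(w)$ has odd order, then each generator of $\GEN{y}$ is conjugate in $\C_H(w)$ to $y$ or $y^{-1}$.
\end{itemize}
When $y$ has order $p$ we can replace $h$ in (A1) by its $r$-part, and we always do so.

\begin{lemma}\label{Adm}
Let $M$ be an $\F_qH$-module and $0\ne w\in M$.
\begin{enumerate}
\item If $M\rtimes H$ is \cut, then $w$ is admissible for $H$.
\item Let $B$ be a subspace containing $w$, with $\N_H(\GEN{w})\le\N_H(B)$. If $w$ is admissible for $H$, then it is admissible for $H^B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y\in\C_H(w)$ be a $q'$-element and let $j$ be prime to its order. Then $wy^j$ generates the cyclic subgroup $\GEN{wy}$ of $M\rtimes H$. So some $h\in\N_H(\GEN{w})$ satisfies $y^h=y^{\pm j}$. This gives (A2). It also gives (A1), since $2$ is a power of $-2$ modulo every power of $p$.

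(2) The $p$-elements and the elements of odd order of $H^B$ lift to elements of the same kind in $\N_H(B)$.
\end{proof}

\begin{lemma}\label{Values}
Let $M$ be an $\F_qH$-module such that $M\rtimes H$ is solvable and \cut. Let $P$ be a normal $p$-subgroup of $H$. Then $\Q(\theta)=\Q_p$ for every non-trivial constituent $\theta$ of $M_P$.
\end{lemma}

\begin{proof}
As $\theta\ne1_P$, we have $\Q_p\subseteq\Q(\theta)$. Suppose that $\theta^\sigma\ne\theta$. By the Fong--Swan theorem, some $\chi\in\Irr(H)$ over $\theta$ lifts an irreducible constituent of the Brauer character of $M$. Since $[\Q(\chi):\Q]\le2$, it is $\sigma$-invariant. Lemma~\ref{Sigma} gives a $p$-subgroup $R\ge P$ and a $\sigma$-invariant irreducible constituent $\xi$ of $\chi_R$. Replacing $\theta$ by an $H$-conjugate, we assume that $\xi$ lies over $\theta$.

Let $T$ be the stabilizer in $H$ of the set of all Galois conjugates of $\theta$, and let $I$ be the inertia group of $\theta$. Then $I\trianglelefteq T$ and $T/I$ is abelian. As in the proof of Lemma~\ref{Sigma}, $\xi$ is induced from a $\sigma$-invariant $\xi_0\in\Irr(R\cap T)$ over $\theta$. An irreducible character of a $p$-group of odd order is induced from a linear character with the same field of values \cite{Ford}. So $\xi_0$ is induced from a linear character $\lambda$ of a subgroup $A$, with $\lambda^p=1$.

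We claim that $\ker\lambda\not\le I$. First, $A\not\le I$. Otherwise $\lambda^{R\cap I}$ would be irreducible and $\sigma$-invariant, while its restriction to $P$ would be a multiple of a single Galois conjugate of $\theta$. Hence, if $\ker\lambda\le I$, then $\ker\lambda=A\cap I\ge A\cap P$. By Mackey's formula $\xi_0$ then lies over $1_P$, which is false.

Take $g\in\ker\lambda\setminus I$. Let $M'$ be the sum of the simple $\F_qP$-submodules of $M$ whose constituents are Galois conjugates of $\theta$. It is $T$-invariant, and $\xi_0$ is a constituent of $M'_{R\cap T}$. So $g$ fixes some non-zero $w\in M'$. An element stabilizing $\GEN{w}$ stabilizes the $P$-submodule generated by $w$, so $\N_H(\GEN{w})\le T$. By (A1), $g$ and $g^2$ are conjugate in $T$. Then $g\in I$, a contradiction.
\end{proof}

\section{The first Fitting layer}\label{SA}

\begin{proof}[Proof of Theorem~\ref{A}]
The group $G$ consists of the permutations
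\[(u,v)\mapsto(\alpha u+s,\ \beta v+f(u))\]
of $\F_p^2$, where $\alpha,\beta\in\F_p^\times$, $s\in\F_p$ and $f:\F_p\to\F_p$ is arbitrary. So $G=P\rtimes T$, where $P\cong C_p\wr C_p$ is given by $\alpha=\beta=1$, and $T\cong C_{p-1}^2$ by $s=0$ and $f=0$. Hence $G$ is supersolvable and $O_p(G)=P$ has exponent $p^2$.

Let $y=(s,f)\in P$ and let $j$ be prime to $p$. We claim that $y^\tau$ is conjugate to $y^j$ in $P$ for some $\tau\in T$. If $s=0$, take $\tau$ with $(\alpha,\beta)=(1,j)$. If $s\ne0$, then $y$ centralizes only the constant functions in the base group, so $|\C_P(y)|=p^2$. The map $(s,f)\mapsto(s,\sum_u f(u))$ identifies $P/P'$ with $\F_p^2$. Thus the class of $y$ in $P$ is $yP'$, and similarly that of $y^j$ is $y^jP'$. The element $\tau$ with $(\alpha,\beta)=(j,j)$ acts on $P/P'$ as the $j$-th power map, and the claim follows.

Now let $g\in G$ and let $j$ be prime to $|G|$. We must show that $g$ is conjugate to $g^j$ or $g^{-j}$. Since $p-1\in\{4,6\}$, we may change the sign of $j$ so that $j\equiv1\bmod(p-1)$. After conjugation, $g=ty$ with $t\in T$ and $y\in\C_P(t)$. Take $\tau$ as in the claim. As $T$ is abelian, both $y^\tau$ and $y^j$ lie in $\C_P(t)$, so they are conjugate in $\C_P(t)$. Hence $g$ is conjugate to $ty^j=g^j$.
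\end{proof}

\begin{proposition}\label{Sharp}
If $G$ is a supersolvable \cut\ group, then $O_p(G)$ is generated by elements of order $p$. In particular, its exponent divides $p$ if its class is less than $p$.
\end{proposition}

\begin{proof}
The group $G'$ is nilpotent and $G/G'$ is a $\{2,3\}$-group. So $P=O_p(G)$ is a Sylow subgroup, with a complement $K$. A non-trivial element of $P$ is conjugate to its fourth power in $G$ but not in $P$, so $\C_P(K)=1$.

The $K$-module $P/\Phi(P)$ is a sum of one-dimensional modules. Let $Y$ be a minimal $K$-invariant subgroup of $P$ mapping onto one of them. By Maschke's theorem applied to $Y/\Phi(Y)$, it is cyclic. As $\Aut(Y)$ is abelian, $K$ centralizes $\N_P(Y)/\C_P(Y)$, which is therefore trivial. So $\N_G(Y)/\C_G(Y)$ is a $p'$-subgroup of index at most $2$ in $\Aut(Y)$. This forces $|Y|=p$.
\end{proof}

\section{The other Fitting layers}\label{SB}

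Let $H$ be a solvable group acting faithfully on a finite $\F_q$-space $W$, and let $P$ be a normal $p$-subgroup of $H$. We assume that:
\begin{itemize}
\item[(H1)] every non-zero vector of $W$ is admissible for $H$;
\item[(H2)] $W_P$ is simple and its constituents have field of values $\Q_p$.
\end{itemize}
By (H2), we can identify the endomorphism ring of $W_P$ with $k$, and $Z(P)$ with $\mu$. Then $P$ is absolutely irreducible over $k$ and $H$ acts semilinearly. We write $\gamma(h)\in\Aut(k)$ for the automorphism associated with $h\in H$.

We call a non-zero $w\in W$ \emph{rigid} if every $r$-element of $H$ stabilizing $kw$ is a scalar in $k^\times$. The second assertion below is needed for the induction.

\begin{proposition}\label{Local}
Under \textup{(H1)} and \textup{(H2)}, $P$ has exponent $p$ and class at most $4$. If $P$ is not abelian, then $W$ has a rigid vector.
\end{proposition}

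\begin{proof}[Proof of Theorem~\ref{B} from Proposition~\ref{Local}]
Passing to $G/F_{i-2}(G)$, we may assume that $i=2$. We may also assume that $\Phi(G)=1$. By Gasch\"utz's theorem, $G=F(G)\rtimes K$, where $F(G)$ is a direct product of minimal normal subgroups on which $K$ acts faithfully. The group $O_p(K)$ centralizes the factors of characteristic $p$.

If $M$ is one of the other factors, say of characteristic $q$, then $M\rtimes K$ is a quotient of $G$, so it is \cut. Let $W$ be a non-trivial simple $O_p(K)$-submodule of $M$. For $0\ne w\in W$ we have $\N_K(\GEN{w})\le\N_K(W)$. By Lemmas~\ref{Adm} and~\ref{Values}, the groups $H=K^W$ and $P=O_p(K)^W$ satisfy (H1) and (H2). Finally, $O_p(K)$ embeds in the direct product of all these groups $P$.
\end{proof}

The rest of the section proves Proposition~\ref{Local}, by induction on $\dim W$. If $P$ is abelian then $P=\mu$, so we assume that it is not. If the abelian normal subgroups of $H$ inside $P$ are cyclic, then $P$ is extraspecial of exponent $p$ by Hall's theorem. In that case Lemma~\ref{Extra} gives a regular orbit of $k^\times H$, and its vectors are rigid.

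We may thus choose an elementary abelian $E\trianglelefteq H$ with $\mu<E\le P$, such that $E/\mu$ is a chief factor of $H$. Put $C=\C_P(E)$. Then $[E,P]\le\mu$, and commutation gives a non-degenerate $H$-equivariant pairing
\begin{equation}\label{Pair}
E/\mu\times P/C\longrightarrow\mu .
\end{equation}
So $P/C$ is a simple $\F_pH$-module, and it acts regularly on the set $\A$ of complements of $\mu$ in $E$. This makes $\A$ an affine space over $\F_p$, on which $H$ acts by affine maps. Moreover
\[W=\bigoplus_{a\in\A}W_a,\qquad W_a=\C_W(a).\]
By Clifford theory each $W_a$ is a simple $C$-module. Its constituents have field of values $\Q_p$, by the uniqueness of Clifford correspondents. Together with Lemma~\ref{Adm}(2), this shows that $H^{W_a}$ and $C^{W_a}$ satisfy (H1) and (H2).

For a line $\ell$ of $\A$, let $W_\ell=\bigoplus_{a\in\ell}W_a$ and $L=H^{W_\ell}$. Two points determine a line, so Lemma~\ref{Adm}(2) gives:
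\begin{equation}\label{Two}
\text{every vector of $W_\ell$ with at least two non-zero components is admissible for $L$.}
\end{equation}

\subsection*{Summands of dimension one}
Suppose that $\dim_kW_a=1$. Then $C$ acts on each $W_a$ as $\mu$. The $P$-orbit of a non-zero vector of a summand therefore has the form $\bigcup_a\mu e_a$, with $W_a=ke_a$. Since $H$ permutes the $P$-orbits, for each $h\in H$ there is $t_h\in k^\times$ such that
\begin{equation}\label{Mon}
e_ah\in t_h\,\mu\, e_{ah}\qquad\text{for all } a\in\A .
\end{equation}
Fix a generator $c$ of $k^\times$. Comparing coordinates modulo $\mu$ and using Lemma~\ref{Field}, we obtain the following.
\begin{itemize}
\item[($*$)] Let $|k|\ne8$. Suppose that $w$ has at least three non-zero coordinates, the one at $a$ lying in $c\mu$ and the others in $\mu$. If $h\in H$ stabilizes $kw$, then $h$ fixes $a$. Moreover, either $\gamma(h)=1$, or $|k|=16$ and $\gamma(h)^2=1$.
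\end{itemize}
A map is \emph{diagonal} if it is $k$-linear and stabilizes each summand. We write $\zeta^f$ for the diagonal map $e_a\mapsto\zeta^{f(a)}e_a$.

\begin{fact}\label{Three}
Let $\ell$ be a line. A diagonal $p$-element of $L$ which is trivial on three summands of $W_\ell$ is the identity.
\end{fact}

\begin{proof}
Suppose that $y$ is a counterexample of order $p$, trivial at the points $a_1,a_2,a_3$.

Assume first that $|k|\ne8$. By \eqref{Two} there is $h\in L$ which stabilizes $\GEN{e_{a_1}+e_{a_2}+ce_{a_3}}$ and satisfies $y^h=y^2$. By ($*$), $h^2$ is linear and fixes the three points. So it is diagonal and commutes with $y$. Hence $y^4=y$, a contradiction.

Now let $|k|=8$, so that $p=7$, $q=2$ and $k^\times=\mu$. Identify $\ell$ with $\F_7$. Then $L$ is a subgroup of
\[Y=\mu^7\rtimes(\mathrm{AGL}_1(7)\times\Aut(k)),\qquad\text{where } Y/O_7(Y)\cong C_6\times C_3 .\]
The group $\Delta$ of diagonal elements of $L$ is translation invariant and contains $y$. So it contains $\zeta^f$ for every $f$ of degree at most $3$.

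Apply (A1) to $\zeta^{u(u-1)}$ and $e_0+e_1$. We obtain a $3$-element $h\in L$ which fixes $\ell$ pointwise and has $\gamma(h)\ne1$. It acts on $\Delta$ by squaring and centralizes $O_7(L)/\Delta$. So $\C_{O_7(L)}(h)$ is generated by an element $x\notin\Delta$ of order $7$. Apply (A1) to $x$ and $\sum_{i=0}^6e_0x^i$. We obtain a $3$-element of $L$ acting non-trivially on $\ell$. Thus $L$ contains a Sylow $3$-subgroup of $Y$. After conjugating in $Y$, which normalizes $\Delta$, we may assume that $L$ contains the linear map $t:e_u\mapsto e_{2u}$.

The elements $t$ and $z=\zeta^{u^3-1}$ commute and fix $w=e_1+e_2+e_4$. By (A2), $t^{-1}z$ is conjugate in $\C_L(w)$ to $tz$ or to $t^{-1}z^{-1}$. So $t$ or $z$ is conjugate to its inverse in $\C_L(w)$. This is false for $t$, because $Y/O_7(Y)$ is abelian. On the other hand, an element of $\C_L(w)$ acts on $\ell$ as $u\mapsto\alpha u$ with $\alpha^3=1$, so it conjugates $z$ to $z$, $z^2$ or $z^4$. This is a contradiction.
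\end{proof}

\begin{fact}\label{Exp}
$P$ has class at most $4$ and exponent $p$.
\end{fact}

\begin{proof}
Regard $C$ as a translation invariant group of functions $\A\to\F_p$. By Fact~\ref{Three}, their restrictions to lines have degree at most $2$. So $(x-1)^3$ annihilates $C$ for every $x\in P/C$. Let $J$ be the augmentation ideal of $\F_p[P/C]$. As $p>3$, the elements $(x-1)^3$ span $J^3/J^4$, and hence generate $J^3$. Thus $[C,P,P,P]=1$. Since $P'\le C$, the class of $P$ is at most $4$.

As $4<p$ and $C$ has exponent $p$, the map $x\mapsto x^p$ induces an $H$-homomorphism $P/C\to\mu$. If it is non-trivial then it is an isomorphism, and $H$ centralizes $E/\mu$ by \eqref{Pair}. This contradicts (A1), because each element of $E\setminus\mu$ fixes a non-zero vector.
\end{proof}

\begin{fact}\label{Rigid}
$W$ has a rigid vector.
\end{fact}

\begin{proof}
Identify $\A$ with $\F_p^d$, with basis $\varepsilon_1,\dots,\varepsilon_d$. Let
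\[S=\{0,\varepsilon_1,2\varepsilon_1,3\varepsilon_1\}\cup\{\varepsilon_j,\ \varepsilon_{j-1}+\varepsilon_j:2\le j\le d\},
\qquad w_i=\zeta^ic\,e_0+\sum_{a\in S\setminus\{0\}}e_a .\]
We show that $w_0$ or $w_1$ is rigid. Otherwise, for $i=0,1$ there is a non-scalar $r$-element $h_i$ stabilizing $kw_i$.

The element $h_i$ preserves $S$. So it preserves $\ell=\F_p\varepsilon_1$, the only line containing four points of $S$. If $p=5$, then it fixes $4\varepsilon_1$, and it fixes $0$ by ($*$). If $p=7$, then it fixes the barycentre $5\varepsilon_1$ of those four points and, being a $3$-element, also one of the four. In both cases it fixes $\ell$ pointwise, and in particular it is linear on $\A$. Now $\varepsilon_{j+1}$ is the only $a\in S$ outside the span of $\varepsilon_1,\dots,\varepsilon_j$ with $a+\varepsilon_j\in S$. By induction on $j$, $h_i$ is trivial on $\A$.

By \eqref{Mon}, a diagonal $r$-element is scalar, so $\gamma(h_i)\ne1$. Passing to powers, we may assume that $\gamma(h_0)=\gamma(h_1)=\gamma\ne1$. By ($*$) we have $|k|\in\{8,16\}$, so $\mu$ is the Sylow $p$-subgroup of $k^\times$. Write $w_ih_i=\lambda_iw_i$ and $\lambda=\lambda_1/\lambda_0$. The diagonal element $h_0^{-1}h_1$ has entry $\lambda$ at $\varepsilon_1,2\varepsilon_1,3\varepsilon_1$, and entry $\lambda\zeta/\zeta^\gamma$ at $0$. As $\zeta^\gamma\ne\zeta$, its $p$-part, multiplied by a suitable element of $\mu$, contradicts Fact~\ref{Three}.
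\end{proof}

This proves Proposition~\ref{Local} when the summands have dimension one.

\subsection*{Summands of larger dimension}
We now suppose that $\dim_kW_a>1$ and derive a contradiction. The groups $C^{W_a}$ are non-abelian. By induction, $C$ has exponent $p$ and each $W_a$ has a vector which is rigid for $H^{W_a}$. Each $W_a$ also has a non-zero vector which is not rigid. Indeed, some non-trivial element of $C^{W_a}$ has a non-zero fixed vector, and (A1) applies to it.

Fix a point $0\in\A$ and a vector $w\in W_0$ which is rigid for $H^{W_0}$. Apply (A1) to $w$ and a non-trivial element of $E$ fixing $w$. We obtain an $r$-element of $H$ which acts on $W_0$ as a scalar and has eigenvalue $2$ on $E/\mu$. Let $h$ be its inverse. It centralizes $\mu$, so by \eqref{Pair} there is $x\in P\setminus C$ with $x^h\in x^2C$.

Let $\ell$ be the $\GEN{x}$-orbit of $0$. We identify it with $\F_p$, so that $x$ acts as $u\mapsto u+1$ and $h$ acts as $u\mapsto2u$. From now on we work in $L=H^{W_\ell}$, and $C$, $x$ and $h$ denote their images in $L$. Note that $C\GEN{x}\trianglelefteq L$.

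Let $\widehat D$ be the group of elements of $L$ which fix $\ell$ pointwise and act on $W_0$ as an element of $k^\times C^{W_0}$. If $g\in\widehat D$, then $[g,x^u]\in C$ for all $u$. So there is a single $\lambda\in k^\times$ such that $g$ acts on every $W_u$ as an element of $\lambda C^{W_u}$. It follows that $\widehat D\trianglelefteq L$, and that
\[\widehat D=D\times\Lambda,\]
where $D$ is a $p$-group containing $C$ and $\Lambda$ is a $p'$-group of scalars. Put $K_u=\C_D(W_u)$. These subgroups are normal in $D$ and embed in $\prod_vC^{W_v}$, so their exponent divides $p$. As $h$ is scalar on $W_0$,
\begin{equation}\label{Dh}
[D,h]\le K_0 .
\end{equation}
By Lemma~\ref{Lift}(1), we can change $x$ within $xD$ so that $x^h=x^\kappa$, with $\kappa\equiv2\bmod p$. Then $x^p\in K_0$ by \eqref{Dh}. Since $x^p$ commutes with $x$, it lies in every $K_u$. Thus $x^p=1$ and $x^h=x^2$.

\begin{fact}\label{Ku}
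$K_u\cap K_v=1$ for $u\ne v$, and $N=\prod_uK_u$ is elementary abelian.
\end{fact}

\begin{proof}
We may assume that $u=0$. Suppose that $y\in K_0\cap K_v$ has order $p$. Let $0\ne w'\in W_v$ be a vector which is not rigid for $H^{W_v}$. By \eqref{Two}, some $r$-element $g\in L$ stabilizes $\GEN{w+w'}$ and satisfies $y^g=y^2$. It cannot interchange $W_0$ and $W_v$, because $H$ preserves rigidity. So $g$ fixes $\ell$ pointwise and is scalar on $W_0$. Then $g\in\widehat D$, and hence $g\in\Lambda$. This contradicts $y^g=y^2$.

It follows that $[K_u,K_v]=1$ for $u\ne v$. By \eqref{Dh}, the commuting subgroups $K_1$ and $K_2=K_1^h$ have the same image in $D/K_0$. This image is therefore abelian, and it is isomorphic to $K_1$. So every $K_u$ is abelian, and hence so is $N$.
\end{proof}

\begin{fact}\label{Unique}
The only $x'\in xD$ with $(x')^h=(x')^2$ is $x$. In particular, $\C_D(h)$ centralizes $x$.
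\end{fact}

\begin{proof}
To $n\in N$ associate the function $\F_p\to N/K_0$ given by $u\mapsto n^{x^{-u}}K_0$. It vanishes at $u$ exactly when $n\in K_u$. This identifies $N$ with a group of functions, which we write additively. Here $x$ acts as $f(u)\mapsto f(u-1)$ and, by \eqref{Dh}, $h$ acts as $f(u)\mapsto f(u/2)$.

Suppose that $N$ contains a function of degree at least $2$. Then it contains one of degree $2$, say with leading term $au^2$. On the terms of degrees $0,1,2$, the element $h$ has the distinct eigenvalues $1,\frac12,\frac14$. So $au^2\in N$. Then $a(u-1)^2\in N$, and for the same reason $au\in N$. Thus $au(u-1)\in K_0\cap K_1$, contrary to Fact~\ref{Ku}.

Hence $K_0$ consists of functions of the form $au$, on which $h$ acts as $\frac12$. By \eqref{Dh}, $h$ acts as $1$ or $\frac12$ on every $\GEN{h}$-composition factor of $D$. Neither equals $2$ in $\F_p$, so Lemma~\ref{Lift}(2) gives the first assertion. The second follows because the conjugates of $x$ under $\C_D(h)$ satisfy the same equation.
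\end{proof}

\begin{fact}\label{Last}
$\C_C(h)\le N$.
\end{fact}

\begin{proof}
Let $b\in\C_C(h)$. By Fact~\ref{Unique}, $y=xb$ has order $p$, so it fixes $m=\sum_{i=0}^{p-1}wy^i$. By \eqref{Two}, some $r$-element $g\in L$ stabilizes $\GEN{m}$ and satisfies $y^g=y^2$. It acts on $\ell$ with linear part $2$, so it fixes a point. Conjugating $g$ by a power of $y$, we may assume that this point is $0$. Then $g$ stabilizes $\GEN{w}$, so it is scalar on $W_0$. Therefore $gh^{-1}\in\widehat D$.

By Sylow's theorem in $\widehat D\GEN{h}/\Lambda$, there is $d\in D$ with $g^d\in h\Lambda$. Then $y^d\in xD$ is conjugated to its square by $h$, so $y^d=x$ by Fact~\ref{Unique}. By \eqref{Dh} we have $D=\C_D(h)K_0$, and $\C_D(h)$ centralizes $x$. So $y=x^n$ for some $n\in K_0$, and $b=x^{-1}x^n=(n^{-1})^xn\in N$.
\end{proof}

By \eqref{Dh}, $C=\C_C(h)(C\cap K_0)$, so Fact~\ref{Last} gives $C\le N$. But $N$ is abelian by Fact~\ref{Ku}, while $C^{W_0}$ is not. This contradiction completes the proof of Proposition~\ref{Local}, and with it the proof of Theorem~\ref{B}.

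\begin{thebibliography}{99}

\bibitem{Bachle} A. B\"achle, \emph{Integral group rings of solvable groups with trivial central units}, Forum Math. \textbf{30} (2018), 845--855.

\bibitem{Questions} A. B\"achle, \emph{3 questions on cut groups}, arXiv:2001.02637.

\bibitem{CD} D. Chillag and S. Dolfi, \emph{Semi-rational solvable groups}, J. Group Theory \textbf{13} (2010), 535--548.

\bibitem{DGR} S. C. Deb\'on, D. Garc\'ia-Lucas and \'A. del R\'io, \emph{Gruenberg-Kegel graphs with four edges of finite solvable cut groups}, arXiv:2604.01817.

\bibitem{Farias} E. Farias e Soares, \emph{Big primes and character values for solvable groups}, J. Algebra \textbf{100} (1986), 305--324.

\bibitem{Ford} C. Ford, \emph{Characters of $p$-groups}, Proc. Amer. Math. Soc. \textbf{101} (1987), 595--601.

\bibitem{Gaj} D. Gajendragadkar, \emph{A characteristic class of characters of finite $\pi$-separable groups}, J. Algebra \textbf{59} (1979), 237--259.

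\bibitem{Gow} R. Gow, \emph{Groups whose characters are rational-valued}, J. Algebra \textbf{40} (1976), 280--299.

\bibitem{Hegedus} P. Heged\H{u}s, \emph{Structure of solvable rational groups}, Proc. London Math. Soc. (3) \textbf{90} (2005), 439--471.

\bibitem{Huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Isaacs} I. M. Isaacs, \emph{Characters of $\pi$-separable groups}, J. Algebra \textbf{86} (1984), 98--128.

\bibitem{Navarro} G. Navarro, \emph{Vertices for characters of $p$-solvable groups}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2759--2773.

\bibitem{Yang1} Y. Yang, \emph{Regular orbits of finite primitive solvable groups}, J. Algebra \textbf{323} (2010), 2735--2755.

\bibitem{Yang2} Y. Yang, \emph{Regular orbits of finite primitive solvable groups, II}, J. Algebra \textbf{341} (2011), 23--34.

\end{thebibliography}

\end{document}
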